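\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\chang}{\twoheadrightarrow}
\newcommand{\zfc}{\textsf{\textup{ZFC}}}
\newcommand{\gch}{\textsf{\textup{GCH}}}

\title[Chang's Conjecture across cofinalities]{Chang's Conjecture between singular cardinals of different cofinalities}
\author{Claude}
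\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from a $2$-huge cardinal we show that
$(\aleph_{\omega_1+1},\aleph_{\omega_1})\chang(\aleph_{\omega+1},\aleph_\omega)$
is consistent with $\gch$. In contrast, $\zfc$ refutes the relation obtained by adding $\omega_1$ on the left of every index. These are cases of two general theorems which determine, up to $\aleph_{\omega_2}$ and at every $\aleph_{\omega_n}$, the consistent instances of Chang's Conjecture between singular cardinals of different cofinalities. An earlier example, due to Eskew and Hayut, lies above a $3$-huge cardinal.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Chang's Conjecture} is the two-cardinal form of the downward L\"owenheim--Skolem theorem. For infinite cardinals $\mu<\lambda$, the relation
$$(\lambda^+,\lambda)\chang(\mu^+,\mu)$$
says that every structure on $\lambda^+$ in a countable language has an elementary substructure $B$ with $|B|=\mu^+$ and $|B\cap\lambda|=\mu$. The basic problem of the subject is to find the pairs $(\lambda,\mu)$ for which this can happen.

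\smallskip

For successor cardinals $\lambda$ there are no restrictions. Silver obtained $(\aleph_2,\aleph_1)\chang(\aleph_1,\aleph_0)$, and Kunen's method of collapsing a huge cardinal \cite{Kun} gives its higher analogues. Eskew and Hayut \cite{EH18} later produced a model in which the relation holds for every successor cardinal $\lambda$ and every infinite $\mu<\lambda$.

\smallskip

The case of singular $\lambda$ is more delicate, as pcf theory comes into play. Levinski, Magidor and Shelah \cite{LMS} proved the consistency of $(\aleph_{\omega+1},\aleph_\omega)\chang(\aleph_1,\aleph_0)$, and their hypothesis was reduced to supercompactness in \cite{Hay,EH18}. For $(\aleph_{\omega_n+1},\aleph_{\omega_n})\chang(\aleph_{n+1},\aleph_n)$, see for instance \cite{Bas}. Eskew and Hayut \cite[\S3]{EH21} showed that $(\aleph_{\beta+1},\aleph_\beta)\chang(\aleph_{\alpha+1},\aleph_\alpha)$ is consistent for any two countable limit ordinals $\alpha<\beta$. In all of these results $\cf(\lambda)=\cf(\mu)$.

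\smallskip

Cardinal arithmetic gives no reason for the cofinalities to agree: under $\gch$ the usual counting argument yields only $\cf(\mu)\leq\cf(\lambda)$. The assertion that all instances with $\cf(\mu)\leq\cf(\lambda)$ hold is called the \emph{Global Chang's Conjecture} in \cite{EH21}. It is refuted there by exhibiting two instances that exclude each other, which leaves open whether each instance is consistent by itself. For singular cardinals of different cofinalities, the only positive result we know of is \cite[Proposition~12]{EH21}, where $\lambda$ and $\mu$ both lie above a $3$-huge cardinal. The least pair of this kind is $\lambda=\aleph_{\omega_1}$, $\mu=\aleph_\omega$. Our first theorem settles this pair and many others.

\begin{mainthm}\label{main1}
Assume $\gch$ and let $\kappa$ be $2$-huge. Let $\chi<\kappa$ be an infinite regular cardinal and $\alpha<\chi^+$ a limit ordinal with $\chi<\aleph_\alpha$. Then there is a generic extension $W$, preserving all cardinals and cofinalities ${\leq}\chi$, in which the following holds. For every $\beta<\aleph_\alpha$ with $\cf(\beta)>\chi$, some $|\beta|^+$-closed poset forces
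$$\gch+(\aleph_{\beta+1},\aleph_\beta)\chang(\aleph_{\alpha+1},\aleph_\alpha).$$
\end{mainthm}

In particular, $(\aleph_{\omega_n+1},\aleph_{\omega_n})\chang(\aleph_{\omega_m+1},\aleph_{\omega_m})$ is consistent with $\gch$ whenever $m<n<\omega$.

\smallskip

Every instance given by Main Theorem~\ref{main1} has $\alpha<\cf(\beta)$. Our second theorem shows that the sizes of the indices really matter.

\begin{mainthm}[$\zfc$]\label{main2}
Let $\alpha<\beta<\omega_\omega$ be limit ordinals of different cofinalities. If $(\aleph_{\beta+1},\aleph_\beta)\chang(\aleph_{\alpha+1},\aleph_\alpha)$, then $\cf(\beta)>\omega$ and $|\alpha|<|\beta|$.
\end{mainthm}

For example, the following single instance of the Global Chang's Conjecture is false:
$$(\aleph_{\omega_1+\omega_1+1},\aleph_{\omega_1+\omega_1})\chang(\aleph_{\omega_1+\omega+1},\aleph_{\omega_1+\omega}).$$

For $\beta<\omega_\omega$, the two theorems match whenever $\cf(\beta)$ is $\omega$ or $|\beta|$. This includes every limit $\beta\leq\omega_2$ and every $\beta=\omega_n$. For such $\beta$, and limit $\alpha<\beta$ of another cofinality, the dividing line is exactly $\alpha<\cf(\beta)$. We do not settle the range $\omega<\cf(\beta)\leq\alpha<|\beta|$; see Remark~\ref{rem:gap}.

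\smallskip

Both proofs rest on the same feature: a witnessing substructure must be bounded in $\cf(\lambda)$. Such a substructure contains few cardinals, which gives Main Theorem~\ref{main2}. On the other hand, it can be chosen to contain few dense subsets of the posets that turn $\mu$ and $\lambda$ into $\aleph_\alpha$ and $\aleph_\beta$. A generic condition for it can then be built by hand, and no elementary embedding has to be lifted.

\smallskip

Background is collected in \S\ref{sec:prelim}. In \S\ref{sec:tools} we prove the boundedness, reflection and genericity lemmas, and in \S\ref{sec:appl} we derive the main theorems from them.

\section{Preliminaries and notations}\label{sec:prelim}

Limit ordinals are nonzero. We write $q\leq p$ when $q$ is the stronger condition. A poset is \emph{$\vartheta$-closed} if every decreasing sequence of length ${<}\vartheta$ has a lower bound. A cardinal $\kappa$ is \emph{$2$-huge} if it is the critical point of an elementary $j\colon V\to M$ with $M$ transitive and closed under $j(j(\kappa))$-sequences.

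\subsection{Chang structures}

Let $\Omega$ be regular and uncountable, let $X\prec H(\Omega)$, and let $\vartheta\in X$ be an infinite cardinal with $\vartheta^+<\Omega$. Every $\xi\in X\cap\vartheta^+$ injects into $\vartheta$ by a map in $X$. Hence
\begin{equation}\label{eq:step}
\otp(X\cap\vartheta^+)\leq|X\cap\vartheta|^+.
\end{equation}

\begin{definition}
Let $\mu<\lambda$ be infinite cardinals. A \emph{$(\lambda,\mu)$-Chang structure} is a set $X\prec H(\lambda^{++})$ such that $\lambda\in X$ and $|X\cap\lambda|\leq\mu<|X\cap\lambda^+|$.
\end{definition}

By \eqref{eq:step}, such an $X$ has $|X\cap\lambda|=\mu$ and $|X\cap\lambda^+|=\mu^+$. The usual argument with Skolem functions gives the following.

\begin{fact}\label{fact:chang}
$(\lambda^+,\lambda)\chang(\mu^+,\mu)$ holds if and only if every member of $H(\lambda^{++})$ belongs to a $(\lambda,\mu)$-Chang structure.
\end{fact}

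\subsection{Scales and good points}

Let $\lambda$ be singular of cofinality $\theta$. A \emph{scale for $\lambda$} is a sequence $\vec f=\langle f_\xi\mid\xi<\lambda^+\rangle$ that is increasing and cofinal in $\prod_{i<\theta}\lambda_i$ modulo bounded subsets of $\theta$, where $\langle\lambda_i\mid i<\theta\rangle$ is an increasing sequence of regular cardinals with limit $\lambda$. Shelah proved that scales always exist (see \cite{AM}).

An ordinal $\delta<\lambda^+$ with $\cf(\delta)>\theta$ is \emph{good} for $\vec f$ if for every unbounded $A\subseteq\delta$ there are an unbounded $B\subseteq A$ and $i^*<\theta$ such that $\langle f_\xi(i)\mid\xi\in B\rangle$ is strictly increasing for all $i\geq i^*$. For the equivalent forms of this definition see \cite{Cum05}. We need one consequence of Shelah's pcf theory.

\begin{fact}[{see \cite[Theorem~11]{EH21}}]\label{fact:good}
Let $\vec f$ be a scale for $\lambda$. There is a club $C\subseteq\lambda^+$ such that, for each regular $\varrho$ with $\cf(\lambda)<\varrho<\lambda$, every $\delta\in C$ of cofinality $\varrho^{+3}$ is good for $\vec f$.
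\end{fact}

\subsection{Two forcing notions}

Recall that if $\mathbb P\in X\prec H(\Omega)$ and $G\subseteq\mathbb P$ is generic, then $X[G]\prec H(\Omega)[G]=H(\Omega)^{V[G]}$.

The first poset is supercompact Prikry forcing when $\tau=\omega$ (see \cite{Mag} and \cite[\S1.4]{Git}). When $\tau>\omega$, it is supercompact Magidor--Radin forcing with a sequence of $\tau$ measures (see \cite{Mag,FW,Kru}), restricted to points whose critical cardinals exceed $\chi$. We use only the properties listed here.

\begin{fact}\label{fact:magidor}
Assume $\gch$. Let $\tau\leq\chi<\rho\leq\vartheta$ be infinite regular cardinals, with $\rho$ $\vartheta^{++}$-supercompact. There is a $\vartheta^+$-cc poset of size at most $\vartheta^+$ which adds no subsets of $\chi$ and adds a $\subseteq$-increasing sequence $\langle a_i\mid i<\tau\rangle$ of members of $([\vartheta]^{<\rho})^V$ with union $\vartheta$.
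\end{fact}

The second poset is a product of L\'evy collapses. We include the standard computation of its effect on cardinals.

\begin{lemma}\label{lem:product}
Assume $\gch$. Let $\eta$ be a limit ordinal and $\langle\mu_i\mid i\leq\eta+1\rangle$ a strictly increasing continuous sequence of infinite cardinals, with $|\eta|\leq\mu_0=\aleph_\ell$ and every $\mu_{i+1}$ regular. Let
$$\textstyle\mathbb Q:=\prod_{i\leq\eta}\Col(\mu_i^+,\mu_{i+1}),$$
with full support. Then $\mathbb Q$ is $\mu_0^+$-closed, has size $\mu_{\eta+1}$, and forces $\gch$. It turns $\mu_\eta$, $\mu_\eta^+$ and $\mu_{\eta+1}^+$ into $\aleph_{\ell+\eta}$, $\aleph_{\ell+\eta+1}$ and $\aleph_{\ell+\eta+2}$, respectively.
\end{lemma}

\begin{proof}
Successors are computed in the ground model throughout. The closure of $\mathbb Q$ is clear. For $i\leq\eta$, the product $\mathbb Q_i$ of the factors of index ${\leq}i$ has size $\mu_{i+1}$, and the product of the other factors is $\mu_{i+1}^+$-closed. By Easton's lemma, every $\mu_{i+1}$-sequence of ordinals in the extension is added by $\mathbb Q_i$. So $\mu_{i+1}^+$ is preserved and is the size of the new power set of $\mu_{i+1}$.

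Let $i\leq\eta$ be a limit ordinal. Then $\mu_i$ remains a singular strong limit cardinal. If $\mu_i^+$ were collapsed, its new cofinality would be at most $\mu_{k+1}$ for some $k<i$. A cofinal sequence of that length would be added by $\mathbb Q_k$, which is impossible since $|\mathbb Q_k|<\mu_i$. As no $\cf(i)$-sequences are added, we also have $2^{\mu_i}=\mu_i^{\cf(i)}=\mu_i^+$ in the extension.

Thus the collapsed cardinals are exactly those in the intervals $(\mu_i^+,\mu_{i+1}]$, and $\gch$ holds. The surviving cardinals in $[\mu_0,\mu_\eta)$ have order type $\eta$, which gives the last assertion.
\end{proof}

\section{A tool box for Chang structures}\label{sec:tools}

\subsection{The boundedness lemma}

This subsection makes no assumptions beyond $\zfc$. The use of a good point in the first lemma follows arguments of Shelah and Cummings (compare \cite{Cum97} and \cite[\S2]{EH21}).

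\begin{lemma}[Boundedness]\label{lem:bounded}
Let $\mu<\lambda$ be singular cardinals and $\theta:=\cf(\lambda)$. Suppose that $\theta<\mu$ and $\theta\neq\cf(\mu)$. Then $X\cap\theta$ is bounded in $\theta$ for every $(\lambda,\mu)$-Chang structure $X$.
\end{lemma}

\begin{proof}
Suppose that $I:=X\cap\theta$ is unbounded in $\theta$. By elementarity, $X$ contains a scale $\vec f$ for $\lambda$ and a club $C$ as in Fact~\ref{fact:good}. It also contains the increasing enumeration of $C$, so $|X\cap C|=\mu^+$. Write $X\cap\lambda$ as an increasing union $\bigcup_{\zeta<\cf(\mu)}x_\zeta$ of sets of size ${<}\mu$.

Let $\xi\in X\cap C$. Then $f_\xi$ maps $I$ into $X\cap\lambda$. Since $\theta$ and $\cf(\mu)$ are distinct regular cardinals, there is $\zeta$ such that $\{i\in I\mid f_\xi(i)\in x_\zeta\}$ is unbounded in $\theta$. Fix one $\zeta$ that works for $\mu^+$ many $\xi\in X\cap C$.

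Choose a regular $\varrho<\mu$ above $\theta$ and $|x_\zeta|$. As $\mu$ is a limit cardinal, $\varrho^{+3}<\mu$. Let $A$ consist of the first $\varrho^{+3}$ ordinals $\xi\in X\cap C$ for which $\zeta$ works. Then $\sup(A)$ lies in $C$ and has cofinality $\varrho^{+3}$, so it is good. Let $B\subseteq A$ and $i^*<\theta$ witness this. For each $\xi\in B$ pick $i_\xi\geq i^*$ with $f_\xi(i_\xi)\in x_\zeta$. The map
$$\xi\mapsto\langle i_\xi,f_\xi(i_\xi)\rangle$$
is an injection of $B$ into $\theta\times x_\zeta$. But $|B|=\varrho^{+3}$ and $|\theta\times x_\zeta|<\varrho$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
If $X$ is an $(\aleph_\beta,\aleph_\alpha)$-Chang structure, then $\otp(X\cap\beta)\geq\alpha$.
\end{lemma}

\begin{proof}
Let $\pi\colon X\to N$ be the transitive collapse. In $N$, the infinite cardinals below $\pi(\aleph_\beta)$ have order type $\pi(\beta)=\otp(X\cap\beta)$. Since $\pi(\aleph_\beta)\geq\aleph_\alpha$, they include all the true infinite cardinals below $\aleph_\alpha$, and these have order type $\alpha$.
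\end{proof}

\subsection{The reflection lemma}

For the rest of \S\ref{sec:tools} we work under the following assumptions.

\begin{setup}\label{setup1}
$\gch$ holds in $V$, and $j\colon V\to M$ witnesses that $\kappa$ is $2$-huge. Set
$$\sigma:=j(\kappa)\quad\text{and}\quad\nu:=\kappa^{++}.$$
We fix infinite regular cardinals $\tau\leq\chi<\kappa$, and a cardinal $\rho\in(\chi,\kappa)$ that is supercompact in $V_\sigma$. Expressions of the form $\kappa^{+\xi}$ always refer to $V$.
\end{setup}

Such a $\rho$ exists because $V_\kappa\prec V_\sigma$ and $\kappa$ is supercompact in $V_\sigma$. By the closure of $M$, both $\sigma$ and $j(\sigma)$ are inaccessible in $V$, and $M$ computes cardinalities and cofinalities ${\leq}j(\sigma)$ correctly. In particular, $j(\kappa^+)=\sigma^+$ and $j(\nu)=\sigma^{++}$.

\begin{setup}\label{setup2}
We also fix an ordinal $\beta<\sigma$ with $\cf(\beta)>\nu$, and set
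$$\lambda:=\sigma^{+\beta}\quad\text{and}\quad\Omega:=\lambda^{++}.$$
\end{setup}

\begin{definition}\label{def:suitable}
Let $\gamma<\kappa$. A set $X\prec H(\Omega)$ is \emph{$\gamma$-suitable} if:
\begin{enumerate}[label=(\alph*)]
\item $\nu+1\subseteq X$ and $\lambda\in X$;
\item $|X\cap\lambda|\leq\kappa^{+\gamma}<|X\cap\lambda^+|$;
\item there is a sequence $\langle u_\xi\mid\xi<\kappa^+\rangle$ of sets of size ${\leq}\nu$, with union $X\cap\sigma^+$, such that $\langle u_\xi\mid\xi\in a\rangle\in X$ for every $a\in[\kappa^+]^{<\rho}$.
\end{enumerate}
\end{definition}

Clause~(b) makes $X$ a Chang structure. Clauses~(a) and~(c) will protect it from the first and second stages of our forcing, respectively.

The next lemma refines \cite[Proposition~12]{EH21}. The device of choosing a counterexample for every possible target and then applying $j$ to the whole sequence goes back to \cite{LMS}; see also \cite{Hay,EH18}.

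\begin{lemma}[Reflection]\label{lem:reflection}
There is $\gamma<\kappa$ with $\cf(\gamma)>\rho$ such that every member of $H(\Omega)$ belongs to a $\gamma$-suitable set.
\end{lemma}

\begin{proof}
Suppose not. For each $\gamma<\kappa$ with $\cf(\gamma)>\rho$, choose $p_\gamma\in H(\Omega)$ that belongs to no $\gamma$-suitable set. The resulting sequence $\vec p$ lies in $H(\Omega)$. Since $\beta<j(\kappa)$ and $\cf(\beta)>\rho=j(\rho)$, the set $p^*:=j(\vec p)_\beta$ is defined. In $M$ it belongs to no $\beta$-suitable set, where all the parameters of Definition~\ref{def:suitable} are now moved by $j$.

We contradict this using
$$Y:=\{j(f)(\xi)\mid f\colon\nu\to H(\Omega),\ \xi<j(\nu)\}.$$
As $|Y|\leq\Omega<j(\sigma)$, we have $Y\in M$. By means of a pairing function on $\nu$, finitely many members of $Y$ can be represented using the same $\xi$. Choosing witnesses pointwise and applying the Tarski--Vaught test then shows that $Y\prec j(H(\Omega))$.

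Constant functions give $j[H(\Omega)]\subseteq Y$, and the identity gives $j(\nu)\subseteq Y$. Hence $p^*\in Y$, and Clause~(a) holds for $Y$ in $M$. The following claims give the other two clauses.

\begin{claim}
$|Y\cap j(\lambda)|\leq j(\kappa)^{+\beta}<|Y\cap j(\lambda^+)|$.
\end{claim}

\begin{proof}[Proof of claim]
Here $j(\kappa)^{+\beta}=\lambda$. Every ordinal in $Y\cap j(\lambda)$ has the form $j(f)(\xi)$ with $f\colon\nu\to\lambda$ and $\xi<\sigma^{++}$. Since $\cf(\lambda)=\cf(\beta)>\nu$, $\gch$ gives $\lambda^\nu=\lambda$. This proves the first inequality. The second holds because $j[\lambda^+]\subseteq Y$.
\end{proof}

\begin{claim}
In $M$ there is a sequence $\langle u_\xi\mid\xi<\sigma^+\rangle$ of sets of size ${\leq}j(\nu)$, with union $Y\cap j(\sigma^+)$, such that $\langle u_\xi\mid\xi\in a\rangle\in Y$ for all $a\in[\sigma^+]^{<\rho}$.
\end{claim}

\begin{proof}[Proof of claim]
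Let $\langle f_\xi\mid\xi<\sigma^+\rangle$ list all functions from $\nu$ to $\sigma^+$, and put $u_\xi:=j(\ran(f_\xi))$. These sets have the required size and union, and their sequence is in $M$ by closure.

Fix $a\in[\sigma^+]^{<\rho}$. The set $[\sigma^+]^{<\rho}=j([\kappa^+]^{<\rho})$ belongs to $Y$ and has size $\sigma^+$. Since $\sigma^+\subseteq Y$, we get $a\in Y$. Next, $|a|<\kappa$, so $j(\langle\ran(f_\xi)\mid\xi\in a\rangle)$ is the function with domain $j[a]$ that sends $j(\xi)$ to $u_\xi$. It belongs to $Y$. Composing it with the order isomorphism from $a$ onto $j[a]$, which also belongs to $Y$, gives $\langle u_\xi\mid\xi\in a\rangle\in Y$.
\end{proof}

So $Y$ is $\beta$-suitable in $M$ and contains $p^*$, a contradiction.
\end{proof}

\subsection{The genericity lemma}

We now carry out the first stage of the forcing. It depends only on Setup~\ref{setup1}, and not on $\beta$.

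\begin{lemma}\label{lem:prep}
There is a poset $\mathbb P\in H(\nu^+)$ such that every $\mathbb P$-generic extension $W=V[G]$ has the following properties:
\begin{enumerate}
\item Cardinals and cofinalities ${\leq}\chi$ or ${>}\nu$ are preserved, $|\nu|=\chi$, and $\gch$ holds.
\item There is a $\subseteq$-increasing sequence $\vec a=\langle a_i\mid i<\tau\rangle$ of members of $([\kappa^+]^{<\rho})^V$ with union $\kappa^+$.
\item If $\gamma<\kappa$ and $\cf^V(\gamma)>\rho$, then $\cf^W(\gamma)=\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbb M$ be given by Fact~\ref{fact:magidor} with $\vartheta=\kappa^+$. It is $\nu$-cc and has size at most $\nu$, so it forces $\nu^{<\chi}=\nu$. Hence $\mathbb M*\dot{\Col}(\chi,\nu)$ has a dense subset of size $\nu$. Let $\mathbb P\in H(\nu^+)$ be a copy of that subset.

The first step adds no subsets of $\chi$ and the second is $\chi$-closed. Together with $|\mathbb P|\leq\nu$, this gives~(1). Clause~(2) is provided by $\mathbb M$. For~(3), note that $\langle\sup(a_i\cap\gamma)\mid i<\tau\rangle$ is a non-decreasing cofinal sequence of ordinals below $\gamma$, and that $\tau$ is regular in $W$.
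\end{proof}

Fix $\mathbb P$, $W=V[G]$ and $\vec a$ as above. If $X\in V$ is $\gamma$-suitable and $\mathbb P\in X$, then
\begin{equation}\label{eq:ord}
X[G]\cap\Ord=X\cap\Ord.
\end{equation}
Indeed, the possible values of a name in $X$ for an ordinal form a set in $X$ of size ${\leq}\nu$, and this set is included in $X$ by Clause~(a).

For the second stage, we group the dense sets of $X[G]$ into $\tau$ blocks using $\vec a$, and meet one block at a time. The technique of meeting dense sets in ground-model blocks supplied by a Prikry-type forcing appears in the Interpolation Lemma of Dimonte, Poveda and Thei \cite{DPT}. Here it is combined with the usual construction of generic conditions for internally approachable models \cite{FMS}.

\begin{lemma}[Genericity]\label{lem:generic}
Let $X\in V$ be $\gamma$-suitable, with $\mathbb P,\sigma\in X$ and $\vec a\in X[G]$. In $W$, let $\mathbb Q\in X[G]$ be a $\chi^+$-closed poset of size ${\leq}\sigma$, and let $q\in\mathbb Q\cap X[G]$. Then there is $q^*\leq q$ such that every dense open $D\subseteq\mathbb Q$ in $X[G]$ contains some $r\in X[G]$ with $q^*\leq r$.
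\end{lemma}

\begin{proof}
Work in $W$. Since $2^\sigma=\sigma^+$, the model $X[G]$ contains a list $\langle D_\zeta\mid\zeta<\sigma^+\rangle$ of all dense open subsets of $\mathbb Q$. It also contains a well-ordering $\lhd$ of $\mathbb Q$. Let $\langle u_\xi\mid\xi<\kappa^+\rangle\in V$ witness Clause~(c) for $X$. For $i<\tau$, set
$$\textstyle B_i:=\bigcup_{\xi\in a_i}u_\xi\quad\text{and}\quad E_i:=\bigcap_{\zeta\in B_i}D_\zeta.$$
Then $\bigcup_{i<\tau}B_i=X\cap\sigma^+$. Moreover $|B_i|\leq|\nu|=\chi$, so $E_i$ is dense open by $\chi^+$-closure.

By recursion on $i<\tau$, let $q_i$ be the $\lhd$-least member of $E_i$ that lies below $q$ and below all $q_k$ with $k<i$. Since $\tau\leq\chi$, the recursion never stops, and the whole sequence has a lower bound $q^*$.

\begin{claim}
$q_i\in X[G]$ for every $i<\tau$.
\end{claim}

\begin{proof}[Proof of claim]
We have $i\in X$ by Clause~(a). Since $a_i\in([\kappa^+]^{<\rho})^V$, Clause~(c) gives $\langle u_\xi\mid\xi\in a_i\rangle\in X$. As $\vec a$ is $\subseteq$-increasing, $\langle B_k\mid k\leq i\rangle$ is definable from this sequence, $\vec a$ and $i$. The recursion up to and including step $i$ therefore uses only parameters in $X[G]$.
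\end{proof}

Let $D\in X[G]$ be dense open. Then $D=D_\zeta$ for some $\zeta\in X[G]\cap\sigma^+$. By \eqref{eq:ord} we have $\zeta\in X$, so $\zeta\in B_i$ for some $i<\tau$. Now $r:=q_i$ is as required.
\end{proof}

Combining the last three lemmas gives an indestructible form of Chang's Conjecture.

\begin{theorem}\label{thm:abstract}
Let $\gamma$ be given by Lemma~\ref{lem:reflection}, and put $\mu:=\kappa^{+\gamma}$. In $W$, let $\mathbb Q$ be any $\chi^+$-closed poset of size ${\leq}\sigma$ that preserves $\mu$ and $\mu^+$. Then $\mathbb Q$ forces $(\lambda^+,\lambda)\chang(\mu^+,\mu)$.
\end{theorem}

\begin{proof}
We may assume that $\mathbb Q\in H(\Omega)^W$. The cardinals $\lambda$, $\lambda^+$ and $\Omega$ are preserved because both posets have size ${\leq}\sigma$.

Fix $q\in\mathbb Q$ and a $\mathbb Q$-name $\dot p\in H(\Omega)^W$. By Lemma~\ref{lem:reflection}, there is a $\gamma$-suitable $X\in V$ that contains $\mathbb P$, $\sigma$ and a $\mathbb P$-name for $\langle\vec a,\mathbb Q,q,\dot p\rangle$. Let $q^*\leq q$ be given by Lemma~\ref{lem:generic}, and let $K\subseteq\mathbb Q$ be generic over $W$ with $q^*\in K$.

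Then $X^*:=X[G][K]$ is an elementary substructure of $H(\Omega)^{W[K]}$ that contains $\dot p^K$. Each $\mathbb Q$-name in $X[G]$ for an ordinal is decided by a condition in $K\cap X[G]$. Together with \eqref{eq:ord}, this gives $X^*\cap\Ord=X\cap\Ord$.

By Clause~(b), $|X\cap\lambda|\leq\mu$ and $\otp(X\cap\lambda^+)\geq(\mu^+)^V$. Both $\mu$ and $(\mu^+)^V$ are cardinals in $W[K]$, so $X^*$ is a $(\lambda,\mu)$-Chang structure there. Since $q$ and $\dot p$ were arbitrary, Fact~\ref{fact:chang} completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The consistent instances}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Adopt Setup~\ref{setup1} with the given $\chi$ and with $\tau:=\cf(\alpha)$. Note that $\alpha<\rho$. Let $W$ be given by Lemma~\ref{lem:prep}.

Suppose that $W$ satisfies $\beta<\aleph_\alpha$ and $\cf(\beta)>\chi$. Then $\beta<\kappa^{+\alpha}<\sigma$ and $\cf^V(\beta)\geq(\chi^+)^W>\nu$, so Setup~\ref{setup2} applies to $\beta$. Let $\gamma$ be given by Lemma~\ref{lem:reflection}, and put $\mu:=\kappa^{+\gamma}$. Since $\cf^V(\gamma)>\rho$, we have
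\begin{equation}\label{eq:room}
\xi+\alpha<\gamma\quad\text{for all }\xi<\gamma.
\end{equation}
Also $\mu=\aleph_\gamma^W$, and $\cf^W(\gamma)=\tau$ by Lemma~\ref{lem:prep}(3).

Now work in $W$. Write $|\beta|=\aleph_\ell$. Then $\ell<\alpha$, so $\alpha=\ell+\eta$ for a limit ordinal $\eta\leq\alpha$ of cofinality $\tau$. As $\cf(\eta)=\cf(\gamma)$, there is a non-decreasing cofinal map $h\colon\eta\to\gamma$. Define a continuous function $e$ on $\eta+1$ by
$$e(0):=\ell\quad\text{and}\quad e(i+1):=\max\{e(i),h(i)\}+1.$$
By induction, $e(i)\leq\max\{\ell,h(i)\}+i$ for all $i<\eta$. So $e(i)<\gamma$ by \eqref{eq:room}. Since $h$ is cofinal, $e(\eta)=\gamma$.

Put $\mu_i:=\aleph_{e(i)}$ for $i\leq\eta$, and $\mu_{\eta+1}:=\sigma$. This sequence satisfies the hypotheses of Lemma~\ref{lem:product}, with $\mu_0=|\beta|>\chi$ and $\mu_\eta=\mu$. The resulting product $\mathbb Q$ is $|\beta|^+$-closed and has size $\sigma$. It forces $\gch$ and turns $\mu$, $\mu^+$ and $\sigma^+$ into $\aleph_\alpha$, $\aleph_{\alpha+1}$ and $\aleph_{\alpha+2}$.

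Consequently $\lambda=\sigma^{+\beta}$ becomes $\aleph_{\alpha+\beta}$, and $\alpha+\beta=\beta$ because $\alpha<\chi^+\leq\beta$. By Theorem~\ref{thm:abstract}, $\mathbb Q$ forces $(\aleph_{\beta+1},\aleph_\beta)\chang(\aleph_{\alpha+1},\aleph_\alpha)$.
\end{proof}

\begin{cor}\label{cor:mn}
Assume $\gch$ and that there is a $2$-huge cardinal. For all $m<n<\omega$ there is a generic extension satisfying
$$\gch+(\aleph_{\omega_n+1},\aleph_{\omega_n})\chang(\aleph_{\omega_m+1},\aleph_{\omega_m}).$$
\end{cor}

\begin{proof}
Apply Main Theorem~\ref{main1} with $\chi=\alpha=\omega_m$ and $\beta=\omega_n^W$.
\end{proof}

Write $(\lambda^+,\lambda)\chang_\mu(\mu^+,\mu)$ if the substructures can also be required to include $\mu$. The two relations are equivalent when $\lambda<\aleph_{\omega_1}$, and under $\gch$ they are equivalent when $\mu$ is regular \cite[\S2]{EH21}. We can now separate them at the first pair that these results allow.

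\begin{cor}
Under the hypotheses of Corollary~\ref{cor:mn}, there is a model of $\gch$ in which $(\aleph_{\omega_1+1},\aleph_{\omega_1})\chang(\aleph_{\omega+1},\aleph_\omega)$ holds and $(\aleph_{\omega_1+1},\aleph_{\omega_1})\chang_{\aleph_\omega}(\aleph_{\omega+1},\aleph_\omega)$ fails.
\end{cor}

\begin{proof}
Use Corollary~\ref{cor:mn} with $m=0$ and $n=1$. The stronger relation would give an $(\aleph_{\omega_1},\aleph_\omega)$-Chang structure that includes $\omega_1$. This is ruled out by Lemma~\ref{lem:bounded}, and already by \cite[\S2]{EH21}.
\end{proof}

\subsection{The inconsistent instances}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Let $X$ be an $(\aleph_\beta,\aleph_\alpha)$-Chang structure. Write $\cf(\beta)=\omega_k$ and $|\beta|=\aleph_n$, where $k\leq n<\omega$. As $\omega_k<\aleph_\omega\leq\aleph_\alpha$, Lemma~\ref{lem:bounded} shows that $X\cap\omega_k$ is bounded in $\omega_k$. Since $\omega\subseteq X$, this forces $k\geq1$.

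We also get $|X\cap\omega_k|<\aleph_k$, and $n-k$ applications of \eqref{eq:step} give $|X\cap\omega_n|<\aleph_n$. Finally, $X$ contains a bijection between $\beta$ and $\omega_n$. So Lemma~\ref{lem:count} yields
$$|\alpha|\leq|X\cap\beta|=|X\cap\omega_n|<|\beta|.\qedhere$$
\end{proof}

\begin{cor}\label{cor:line}
Let $\alpha<\beta<\omega_\omega$ be limit ordinals of different cofinalities, with $\cf(\beta)\in\{\omega,|\beta|\}$. If $(\aleph_{\beta+1},\aleph_\beta)\chang(\aleph_{\alpha+1},\aleph_\alpha)$, then $\alpha<\cf(\beta)$.\qed
\end{cor}

This bound is optimal. Given $n\geq1$ and any limit ordinal $\alpha<\omega_n$, apply Main Theorem~\ref{main1} with $\chi=\omega_{n-1}$. It yields a model in which $\alpha$ has the same size and cofinality as before. Over that model the instance can be forced, together with $\gch$, for every $\beta<\omega_\omega$ of cofinality $\omega_n$, without changing the size or cofinality of $\beta$.

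\begin{remark}\label{rem:gap}
Below $\omega_\omega$, our theorems leave open the pairs of different cofinalities with $\omega<\cf(\beta)\leq\alpha<|\beta|$. Each of these instances implies a Chang's Conjecture among the $\aleph_n$'s. For example, let $\beta=\omega_4+\omega_1$ and $\alpha=\omega_3+\omega$. The proof of Main Theorem~\ref{main2} shows that every $(\aleph_\beta,\aleph_\alpha)$-Chang structure $X$ has $|X\cap\omega_1|=\aleph_0$ and $|X\cap\omega_4|=\aleph_3$. By \eqref{eq:step}, this instance implies
$$(\aleph_4,\aleph_3,\aleph_2,\aleph_1)\chang(\aleph_3,\aleph_2,\aleph_1,\aleph_0).$$
Foreman \cite{For} proved the consistency of the version with three cardinals. As far as we know, the version with four is still open.
\end{remark}

\end{document}
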